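\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\nb}{\bar n}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ka}{^{(\kappa)}}
\newcommand{\ze}{^{(0)}}

\title{Global smoothness and the optimal rate in the Stokes limit of a three-dimensional chemotaxis-Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study the system
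\[
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad c_t+u\cdot\nabla c=\Delta c-nc,
\]
\[
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0
\]
in a smooth bounded domain $\Omega\subset\R^3$, for initial data of arbitrary size. Black showed that, as $\kappa\to0$, weak solutions converge along subsequences in certain Lebesgue and Sobolev spaces. We prove that for $\kappa=0$ and for all small $|\kappa|$ these solutions are classical for all positive times and depend analytically on $\kappa$. Uniformly in space and time, the error of the Stokes approximation is at most $C|\kappa|e^{-\lambda t}$ for $n$ and $u$, and at most $C|\kappa|e^{-\nb t}$ for $c$. Here $\lambda$ is the first positive Neumann eigenvalue of $\Omega$ and $\nb$ is the mean density. For generic data the order in $\kappa$ and all three exponential rates are exact. The proof rests on a Serrin-type extensibility criterion, valid for every $\kappa$, which involves only the fluid velocity.
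\end{abstract}

\section{Introduction}
Aerobic bacteria suspended in water swim towards the oxygen they consume. They are carried along by the liquid and, being denser than it, also set it in motion. A model for this interaction was proposed by Tuval et al.\ \cite{Tuval}. With normalized coefficients it reads
\begin{equation}\label{sys}\tag{$\Lambda_\kappa$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(n\nabla c),&&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-nc,&&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,&&x\in\Omega,\ t>0,\\
\nabla\cdot u&=0,&&x\in\Omega,\ t>0.
\end{aligned}\right.
\end{equation}
The unknowns are the bacterial density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $P$. The potential $\phi$ is given, and $\kappa\in\R$ measures the strength of fluid convection.

\medskip\noindent\textbf{The Stokes approximation.}
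Since the flows in question are slow, \eqref{sys} is often replaced by the chemotaxis-Stokes system $(\Lambda_0)$. In bounded convex planar domains this was justified by Wang, Winkler and Xiang \cite{WWX}, who bounded the resulting error in $L^\infty(\Omega)$ by $C|\kappa|e^{-\mu t}$ with some $\mu>0$. In bounded three-dimensional domains, the large-data theory provides global weak solutions \cite{W12,W16}, which become smooth after a waiting time \cite{W17}. Black \cite{Black} showed that this waiting time can be chosen independently of $\kappa\in[-1,1]$. He deduced that every null sequence of parameters has a subsequence along which $n,\nabla n,c,\nabla c,u,\nabla u$ converge in $L^p(\Omega\times(0,\infty))$ for $p$ less than $\frac53,\frac54,\infty,4,\frac{10}3,2$, respectively, the limit being a weak solution of $(\Lambda_0)$. This leaves open the uniqueness of the limit, the rate of convergence, and the possibility of singularities at early times.

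\medskip\noindent\textbf{Regularity for large data.}
Shi, Wang and Yang recently proved global classical solvability of $(\Lambda_0)$ in the whole space $\R^3$ \cite{SWY1}, and of the fluid-free system in bounded domains of any dimension \cite{SWY2}. Both results give bounds on finite time intervals. They cover neither the coupling to a fluid in a bounded domain nor any $\kappa\neq0$. For $\kappa\ne0$, extensibility criteria such as those in \cite{CKL13,CKL14} require control of $\nabla c$ or $n$ in addition to $u$.

\medskip\noindent\textbf{Main results.}
Our hypotheses are those of \cite{Black}. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. Let $\PP$ be the Helmholtz projection onto $L^2_\sigma(\Omega)$, the closure of $C^\infty_{0,\sigma}(\Omega)$ in $L^2$, and let $A=-\PP\Delta$ be the Stokes operator. We always complement \eqref{sys} by
\begin{equation}\label{bc}
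\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
and assume that, with some $\beta>0$ and $\alpha\in(\frac34,1)$,
\begin{equation}\label{data}
\left\{\begin{aligned}
&\phi\in C^{1+\beta}(\Ob),\qquad 0\le n_0\in C^0(\Ob),\quad n_0\not\equiv0,\\
&c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\Ob,\qquad u_0\in D(A^\alpha).
\end{aligned}\right.
\end{equation}
We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ and $\lambda$ for the first positive Neumann eigenvalue of $-\Delta$, and we set
\[
\nb:=\frac1{|\Omega|}\io n_0,\qquad X:=C^0(\Ob)\times W^{1,\infty}(\Omega)\times D(A^\alpha).
\]
Recall that $D(A^\alpha)$ embeds compactly into $L^\infty\cap W^{1,2}$. For each $\kappa\in\R$ there is a unique maximal classical solution $U\ka=(n\ka,c\ka,u\ka)$ which is locally bounded in $X$ (Lemma \ref{lem:local}). We denote its existence time by $T_\kappa\in(0,\infty]$.

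\begin{theorem}\label{thm:main}
Assume \eqref{data}. There exist $\kappa_0>0$ and $C>0$ such that for $|\kappa|\le\kappa_0$ we have $T_\kappa=\infty$ and, for all $t>0$,
\begin{equation}\label{rate}
\begin{aligned}
\|n\ka(t)-n\ze(t)\|_\infty&\le C|\kappa|e^{-\lambda t},\\
\|c\ka(t)-c\ze(t)\|_{W^{1,\infty}(\Omega)}&\le C|\kappa|e^{-\nb t},\\
\|A^\alpha(u\ka(t)-u\ze(t))\|_2&\le C|\kappa|e^{-\lambda t}.
\end{aligned}
\end{equation}
Moreover, $U\ka-U\ze$ is the sum of a power series $\sum_{j\ge1}\kappa^jU_j$ which for $|\kappa|\le\kappa_0$ converges absolutely in the norm
\[
\|(n,c,u)\|_*:=\sup_{t>0}\big(e^{\lambda t}\|n(t)\|_\infty+e^{\nb t}\|c(t)\|_{W^{1,\infty}(\Omega)}+e^{\lambda t}\|A^\alpha u(t)\|_2\big).
\]
\end{theorem}

In particular, the chemotaxis-Stokes system is globally classically solvable in every smooth bounded three-dimensional domain. The estimate \eqref{rate} cannot be improved in $\kappa$ or in $t$.

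\begin{theorem}\label{thm:sharp}
(i) Assume \eqref{data}. Either $U\ka=U\ze$ for all $\kappa\in\R$, or $|\kappa|^{-1}\|U\ka-U\ze\|_*$ has a positive limit as $\kappa\to0$.

(ii) Fix $\nb>0$. The set of all $(\phi,n_0,c_0,u_0)\in C^{1+\beta}(\Ob)\times X$ which satisfy \eqref{data} and have mean density $\nb$ contains a relatively open and dense subset with the following property. For each of its elements there are $\kappa_1,t_1,C_1>0$ such that for $|\kappa|\le\kappa_1$ and $t\ge t_1$,
\[
\min\Big\{e^{\lambda t}\|(n\ka-n\ze)(t)\|_2,\ e^{\nb t}\|(c\ka-c\ze)(t)\|_2,\ e^{\lambda t}\|(u\ka-u\ze)(t)\|_2\Big\}\ge C_1|\kappa|.
\]
\end{theorem}

For larger $|\kappa|$, the only possible obstruction to \eqref{rate} is a singularity of the velocity field.

\begin{theorem}\label{thm:range}
Assume \eqref{data}, and let $q\in(3,\infty]$ and $s\in[2,\infty)$ satisfy $\frac2s+\frac3q=1$. Then for every $\kappa\in\R$,
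\begin{equation}\label{serrin}
T_\kappa<\infty\quad\Longrightarrow\quad\int_0^{T_\kappa}\|u\ka(t)\|_q^s\,dt=\infty .
\end{equation}
The set $\mathcal R:=\{\kappa\in\R\mid T_\kappa=\infty\}$ is open, and \eqref{rate} holds uniformly on each of its compact subsets. For $\kappa\notin\mathcal R$ the difference $u\ka-u\ze$ is unbounded in $\Omega\times(0,T_\kappa)$.
\end{theorem}

We do not decide whether $\mathcal R=\R$. For $\phi=0$ and $\kappa\neq0$, Theorem \ref{thm:range} shows that $\kappa\in\mathcal R$ if and only if the strong solution of the unforced Navier--Stokes equations in $\Omega$ with datum $\kappa u_0$ is global. Removing the restriction on $\kappa$ from Theorem \ref{thm:main} would therefore solve the Navier--Stokes regularity problem in $\Omega$. In the norms considered in \cite{Black} no such restriction is needed, and the endpoint exponents are admissible.

\begin{corollary}\label{cor:weak}
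Assume \eqref{data}. For $\kappa\in[-1,1]$, the global weak solution constructed in \cite{Black} coincides with $U\ka$ on $(0,T_\kappa)$; denote it by the same symbol. Whenever
\[
p_1\in[1,\tfrac53],\quad p_2\in[1,\tfrac54],\quad q_1\in[1,\infty],\quad q_2\in[1,4],\quad r_1\in[1,\tfrac{10}3],\quad r_2\in[1,2],
\]
there is $C>0$ such that for all $\kappa\in[-1,1]$, with norms taken over $\Omega\times(0,\infty)$,
\begin{multline*}
\|n\ka-n\ze\|_{L^{p_1}}+\|\nabla(n\ka-n\ze)\|_{L^{p_2}}+\|c\ka-c\ze\|_{L^{q_1}}+\|\nabla(c\ka-c\ze)\|_{L^{q_2}}\\
+\|u\ka-u\ze\|_{L^{r_1}}+\|\nabla(u\ka-u\ze)\|_{L^{r_2}}\le C|\kappa| .
\end{multline*}
Furthermore, \eqref{rate} holds for all $\kappa\in[-1,1]$ and $t>T_\diamond$, where $T_\diamond$ is the smoothing time from \cite[Theorem 1.1]{Black}.
\end{corollary}

\noindent\textbf{Main difficulties and strategy.}
The central step is \eqref{serrin}. For it we use two ideas of Shi, Wang and Yang \cite{SWY1,SWY2}. The first is that a localized quasi-energy inequality survives a normalization of the density. The second is that $c$ has a terminal value at each point, and that where this value is positive, consumption prevents $n$ from concentrating. Lemmas \ref{lem:reverse} and \ref{lem:terminal} are versions of these two ideas.

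The argument in \cite{SWY1} draws on the Stokes equation to control $u$ in $L^\infty_tL^3_x$ and to bound $\nabla u$ and the pressure. Our local analysis in Sections \ref{sec:cyl} and \ref{sec:cont} does not use the fluid equation, so neither the convection term nor the pressure near the wall enters it. This is possible because we ask it only for continuity of $c$, which we obtain from a decay estimate for a single scale-invariant quantity. Continuity of $c$ is enough for a global weighted $L^4$ estimate on $n$, and this gives \eqref{serrin} and $T_0=\infty$ (Section \ref{sec:ext}).

In Section \ref{sec:analytic} we show that global solutions stabilize, and we apply the implicit function theorem in a space which carries the exact decay rates. Section \ref{sec:ampl} shows that the large-time amplitudes generically depend on $\kappa$ to first order. The main results are proved in Section \ref{sec:proofs}.

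\section{Preliminaries. Local solutions and a localized quasi-energy inequality}\label{sec:prelim}
We first collect some linear estimates. If $f\in C^2(\Ob)$ and $\partial_\nu f=0$, then by \cite[Lemma 4.2]{MS}
\begin{equation}\label{curv}
\partial_\nu|\nabla f|^2\le C|\nabla f|^2\quad\text{on }\partial\Omega .
\end{equation}
For $t>0$ and $1\le p\le \tilde p\le\infty$, with $\varrho(t):=\big(1+t^{-\frac12-\frac32(\frac1p-\frac1{\tilde p})}\big)e^{-\lambda t}$, the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla e^{t\Delta}f\|_{\tilde p}&\le C\varrho(t)\|f\|_p,&\|e^{t\Delta}\nabla\cdot F\|_{\tilde p}&\le C\varrho(t)\|F\|_p,\\
\|e^{t\Delta}(f-\bar f)\|_\infty&\le Ce^{-\lambda t}\|f\|_\infty,\qquad&\|\nabla e^{t\Delta}f\|_\infty&\le Ce^{-\lambda t}\|\nabla f\|_\infty ,
\end{aligned}
\end{equation}
where $\bar f$ is the mean of $f$. The estimates on the left are in \cite[Lemma 1.3]{W10}, and the one for $e^{t\Delta}\nabla\cdot$ follows by duality. The last one follows from the first for $t\ge1$, and from \eqref{curv} and the comparison principle for $|\nabla e^{t\Delta}f|^2$ for $t\le1$. For $t\le1$ the kernel $G$ of $e^{t\Delta}$ obeys (see \cite{GS})
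\begin{equation}\label{gauss}
C^{-1}t^{-\frac32}e^{-C|x-y|^2/t}\le G(x,y,t)\le Ct^{-\frac32}e^{-|x-y|^2/(Ct)} .
\end{equation}
The first eigenvalue of $A$ is at least the first Dirichlet eigenvalue of $-\Delta$, which is strictly larger than $\lambda$ (see \cite{Fil}). Hence there is $\lambda'>\lambda$ such that
\begin{equation}\label{stokes}
\|e^{-tA}f\|_2+t^\alpha\|A^\alpha e^{-tA}f\|_2\le Ce^{-\lambda't}\|f\|_2\qquad\text{for }f\in L^2_\sigma(\Omega),\ t>0 .
\end{equation}
The mild form of \eqref{sys}, \eqref{bc} is
\begin{equation}\label{mild}
\begin{aligned}
n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-\sigma)\Delta}\nabla\cdot(n\nabla c+nu)\,d\sigma,\\
c(t)&=e^{t\Delta}c_0-\int_0^te^{(t-\sigma)\Delta}(nc+u\cdot\nabla c)\,d\sigma,\\
u(t)&=e^{-tA}u_0+\int_0^te^{-(t-\sigma)A}\PP\big(n\nabla\phi-\kappa(u\cdot\nabla)u\big)\,d\sigma .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:local}
For $\kappa\in\R$, $\phi\in C^{1+\beta}(\Ob)$ and any initial data in $X$, problem \eqref{mild} has a unique maximal solution in $L^\infty_{loc}([0,T_\kappa);X)\cap C^0((0,T_\kappa);X)$. It is unbounded in $X$ if $T_\kappa<\infty$. Under \eqref{data} it is a classical solution, $n,c,\nabla c,u$ belong to $C^{2,1}(\Ob\times(0,T_\kappa))$, and for $t\in(0,T_\kappa)$
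\[
n>0,\qquad\io n=\io n_0,\qquad 0<c\le M:=\|c_0\|_\infty .
\]
Moreover, $\|c(t)\|_\infty$ is nonincreasing.
\end{lemma}
\begin{proof}
The three brackets in \eqref{mild} define a map from $X$ to $L^\infty\times L^\infty\times L^2$ which is Lipschitz on bounded sets. By \eqref{heat} and \eqref{stokes}, the operators in front of them map back into $X$ with norm $O((t-\sigma)^{-\alpha})$. So the usual contraction, regularity and comparison arguments apply; see \cite[Lemma 2.1]{W12}. One more application of Schauder theory \cite{LSU} to the second equation gives the regularity of $\nabla c$.
\end{proof}

Until the end of Section \ref{sec:ext} we assume \eqref{data}, fix $\kappa$ and drop the superscript. Constants may depend on $\Omega$, $\kappa$ and the data. We put $W:=\nabla c/\sqrt c$.

The next lemma localizes the quasi-energy inequality of \cite{W12}. Similar local inequalities appear in \cite{CLWW,SWY1,SWY2}. As in \cite{SWY1,SWY2}, it is essential that the constants do not depend on the normalization $\mu$.

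\begin{lemma}\label{lem:entropy}
There are $\delta_0,C>0$, depending only on $\Omega$ and $M$, with the following property. Let $\mu>0$ and $H:=n\ln\frac n\mu-n+\mu$, and let $\zeta=\zeta(x,t)\ge0$ be smooth. Then on $(0,T_\kappa)$,
\begin{align*}
&\ddt\io\zeta^2\Big(H+\frac{|W|^2}2\Big)+\delta_0\io\Big(\zeta^2|\nabla\sqrt n|^2+|\nabla(\zeta W)|^2+\zeta^2\frac{|W|^4}c\Big)\\
&\qquad\le C\io(\zeta^2+|\nabla\zeta|^2)|W|^2+C\io|\nabla\zeta|^2n\ln^2\frac n\mu\\
&\qquad\quad+\io\Big(H+\frac{|W|^2}2\Big)(\partial_t+u\cdot\nabla)\zeta^2-\io\zeta^2\,W\cdot(W\cdot\nabla)u .
\end{align*}
\end{lemma}
\begin{proof}
Let $\ell:=\ln c$. Direct computation gives
\begin{align*}
(\partial_t+u\cdot\nabla)H&=\nabla\cdot\Big(\ln\frac n\mu\,(\nabla n-n\nabla c)\Big)-\frac{|\nabla n|^2}n+\nabla n\cdot\nabla c,\\
(\partial_t+u\cdot\nabla)\frac{|W|^2}2&=\Delta\frac{|W|^2}2-c|D^2\ell|^2-\frac n2|W|^2-\nabla n\cdot\nabla c-W\cdot(W\cdot\nabla)u .
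\end{align*}
We add these identities and integrate against $\zeta^2$. The first divergence term contributes
\[
-2\io\zeta\ln\frac n\mu\,(\nabla n-n\nabla c)\cdot\nabla\zeta\le\frac12\io\zeta^2\frac{|\nabla n|^2}n+\frac12\io\zeta^2n|W|^2+2(1+M)\io|\nabla\zeta|^2n\ln^2\frac n\mu .
\]
Set $I_1:=\io\zeta^2c|D^2\ell|^2$, $I_2:=\io\zeta^2c|\nabla\ell|^4=\io\zeta^2|W|^4/c$ and $I_3:=\io|\nabla\zeta|^2|W|^2$. Since $\partial_\nu c=0$,
\[
I_2=-\io c\,\nabla\cdot(\zeta^2|\nabla\ell|^2\nabla\ell)\le I_2^{1/2}\big((2+\sqrt3)I_1^{1/2}+2I_3^{1/2}\big).
\]
Together with $\nabla W=\sqrt c\,(D^2\ell+\frac12\nabla\ell\otimes\nabla\ell)$ this yields
\begin{equation}\label{hess}
I_2+\io\zeta^2|\nabla W|^2+\io|\nabla(\zeta W)|^2\le C(I_1+I_3).
\end{equation}
By \eqref{curv}, \eqref{hess} and the trace inequality $\int_{\partial\Omega}|f|^2\le\eps\|\nabla f\|_2^2+C_\eps\|f\|_2^2$,
\[
\io\zeta^2\Delta\frac{|W|^2}2\le2\io\zeta|\nabla\zeta||W||\nabla W|+C\int_{\partial\Omega}|\zeta W|^2\le\frac{I_1}2+CI_3+C\io\zeta^2|W|^2 .
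\]
Applying \eqref{hess} to the remaining half of $I_1$ completes the proof.
\end{proof}

Taking $\zeta\equiv1$, we recover the known global bounds (compare \cite[Lemma 2.5]{Black}).

\begin{lemma}\label{lem:global}
There is $C>0$ such that for all $t\in(0,T_\kappa)$,
\[
\io\big(|\nabla c(t)|^2+|u(t)|^2\big)+\int_t^{\min\{t+1,T_\kappa\}}\Big(\|\nabla c\|_4^4+\|n\|_{6/5}^2+\|n\|_2^{4/3}\Big)\le C .
\]
\end{lemma}
\begin{proof}
Mass conservation and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{gn}
\|n\|_{6/5}^4+\|n\|_2^{4/3}+\io n^{5/3}\le C\big(1+\|\nabla\sqrt n\|_2^2\big).
\end{equation}
By Lemma \ref{lem:entropy} with $\zeta\equiv1$, $\mu=1$ and Young's inequality, there is $K>0$ with
\[
\ddt\io\Big(H+\frac{|W|^2}2\Big)+\frac{\delta_0}2\io\Big(|\nabla\sqrt n|^2+\frac{|W|^4}c\Big)\le K\|\nabla u\|_2^2+C .
\]
Testing the fluid equation by $u$ gives $\ddt\|u\|_2^2+\|\nabla u\|_2^2\le C\|n\|_{6/5}^2$. Thus by \eqref{gn} the functions
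\[
y:=\io\Big(H+\frac{|W|^2}2+(K+1)|u|^2\Big),\qquad D:=\io\Big(|\nabla\sqrt n|^2+\frac{|W|^4}c+|\nabla u|^2\Big)
\]
satisfy $y'+D/C\le C$ and $y\le C(1+D)$. As $y$ is bounded near $t=0$, both $y$ and the integrals of $D$ over intervals of length at most one are bounded. The claim follows from \eqref{gn} and $c\le M$.
\end{proof}

\section{Scale-invariant estimates on small cylinders}\label{sec:cyl}
In this section and the next we suppose that, with $s,q$ as in Theorem \ref{thm:range},
\begin{equation}\label{hyp}
T:=T_\kappa<\infty\qquad\text{and}\qquad u\in L^s((0,T);L^q(\Omega)).
\end{equation}
Let $\omega(r)$ be the supremum of $\|u\|_{L^s(J;L^q)}$ over all intervals $J\subset(0,T)$ with $|J|\le r^2$. Since $s<\infty$, we have $\omega(r)\to0$ as $r\to0$. For such $J$ put $\|f\|_Y^2:=\sup_J\|f\|_2^2+\int_J\|\nabla f\|_2^2$. The Gagliardo--Nirenberg and H\"older inequalities show that, uniformly in $r\le1$,
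\begin{equation}\label{form}
\|f\|_{L^{10/3}(\Omega\times J)}\le C\|f\|_Y,\qquad\big\||u|f\big\|_{L^2(\Omega\times J)}\le C\omega(r)\|f\|_Y .
\end{equation}

For $z=(x,t)\in\Ob\times[\frac T2,T]$ and $0<r\le r_0$ we set
\[
Q_r=Q_r(z):=(B_r(x)\cap\Omega)\times(t-r^2,t),\qquad[f]_r:=r^{-5}\iint_{Q_r}f .
\]
Here $r_0\le\frac12\min\{1,\sqrt T\}$ is small. In particular $\omega(r_0)\le1$, and $|Q_r|$ is comparable to $r^5$. A \emph{cutoff for $Q_r$} is a smooth function $\zeta$ with values in $[0,1]$ which equals $1$ on $Q_{r/2}$, vanishes outside $B_r(x)$ and up to time $t-r^2$, and satisfies $|\nabla\zeta|^2\le Cr^{-2}\zeta$ and $|\zeta_t|\le Cr^{-2}$. No boundary condition is imposed on $\zeta$. All constants below are independent of $z$ and $r$. If $t=T$, energy estimates are first carried out up to a time $T'<T$, and then $T'\nearrow T$.

The quantity we will track is
\[
E(z,r,a):=r^2[n]_r+[(c-a)^2]_r,\qquad a\in(0,M].
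\]
It is positive, and by mass conservation it is at most $C/r$. We begin with a local maximum estimate.

\begin{lemma}\label{lem:moser}
For all $l\in\R$ we have $\sup_{Q_{r/2}}(c-l)_+^2\le C[(c-l)_+^2]_r$.
\end{lemma}
\begin{proof}
Let $p\ge2$ and $f:=(c-l)_+^{p/2}$, and let $\zeta$ be smooth, with values in $[0,1]$, and zero at time $t-r^2$. Since $c_t+u\cdot\nabla c\le\Delta c$,
\[
\ddt\io\zeta^2f^2+2\io\zeta^2|\nabla f|^2\le\io f^2(\partial_t+u\cdot\nabla)\zeta^2+4\io\zeta f|\nabla f||\nabla\zeta| .
\]
By \eqref{form}, the time integral of the term containing $u$ is at most $C\|\zeta f\|_Y\|f\nabla\zeta\|_{L^2}$. Hence $\|\zeta f\|_Y^2\le C\iint f^2(|\nabla\zeta|^2+|\zeta_t|)$ with $C$ independent of $p$ and $l$. This is the same inequality as for the heat equation, so the first estimate in \eqref{form} and Moser's iteration \cite{Moser} give the claim.
\end{proof}

Next we show that $E$ controls higher norms linearly, whether it is large or small.

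\begin{lemma}\label{lem:reverse}
Let $r_0$ be sufficiently small. For each $a_*\in(0,M]$ there is $C>0$ such that for all $a\in[a_*,M]$, with $E:=E(z,r,a)$,
\begin{align}
r^2[n^{5/3}]_{r/4}^{3/5}+r^2[|\nabla c|^{10/3}]_{r/4}^{3/5}+[|c-a|^{10/3}]_{r/4}^{3/5}&\le CE,\label{rh1}\\
r^4[n|u|^2]_{r/4}+r^2[(c-a)^2|u|^2]_{r/4}&\le C\omega(r)^2E.\label{rh2}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1.} The function $h(c):=c\ln\frac ca-c+a$ satisfies, for $c\in(0,M]$,
\[
\frac{(c-a)^2}{2M}\le h(c)\le\frac{(c-a)^2}a,\qquad c\,h'(c)^2\le\frac{(c-a)^2}a,\qquad-c\,h'(c)\le M .
\]
Let $\zeta$ be a cutoff for $Q_r$. Testing the second equation by $\zeta^2h'(c)$ gives
\[
\ddt\io\zeta^2h(c)+\frac12\io\zeta^2|W|^2\le C\io(c-a)^2\big(|\nabla\zeta|^2+|\zeta_t|+\zeta|u||\nabla\zeta|\big)+M\io\zeta^2n .
\]
We treat the term containing $u$ as in Lemma \ref{lem:moser} and use $|\nabla c|^2\le M|W|^2$. This yields
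\begin{equation}\label{cacc}
\|\zeta(c-a)\|_Y^2+\iint_{Q_{r/2}}|W|^2\le Cr^3E .
\end{equation}
By \eqref{form}, the assertions on $c-a$ follow.

\emph{Step 2.} Now let $\zeta$ be a cutoff for $Q_{r/2}$, and set
\[
\mu:=\frac E{r^2},\quad N:=1+\frac n\mu,\quad S:=\|\zeta\sqrt{n+\mu}\|_Y^2+\|\zeta W\|_Y^2,\quad R:=\frac1{r^2}\iint\zeta\big(|W|^2+\mu N^{6/5}\big).
\]
We integrate the inequality of Lemma \ref{lem:entropy} in time. Since $n+\mu\le H+e\mu$ and $\iint_{Q_r}N\le Cr^5$, its left-hand side controls $S$ up to an error $Cr^3\mu$. On the right-hand side we use
\[
H+n\ln^2\frac n\mu+\frac{H^2}{n+\mu}\le C\mu N^{6/5}.
\]
The terms without $u$ are then at most $CR$. By \eqref{form}, the transport term satisfies
\[
\iint\big(H+|W|^2\big)\zeta|u||\nabla\zeta|\le C\Big(\iint\zeta^2|u|^2\big(n+\mu+|W|^2\big)\Big)^{1/2}R^{1/2}\le C\omega(r)(SR)^{1/2}.
\]
In the last term we integrate by parts, using $u=0$ on $\partial\Omega$. Its integral is then bounded by
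\[
C\iint|u||\zeta W||\nabla(\zeta W)|\le C\omega(r)S .
\]
Thus $S\le C_1(\omega(r)S+R+r^3\mu)$, where $C_1$ does not depend on $a_*$. We require $C_1\omega(r_0)\le\frac12$.

It remains to estimate $R$. By H\"older's inequality and \eqref{form},
\[
\iint\zeta N^{6/5}\le\Big(\iint_{Q_r}N\Big)^{7/10}\|\zeta\sqrt N\|_{L^{10/3}}\le Cr^{7/2}(S/\mu)^{1/2}.
\]
Together with \eqref{cacc} this gives $R\le Cr^3\mu+C(r^3\mu S)^{1/2}$. Therefore $S\le Cr^3\mu=CrE$, and \eqref{form} yields the remaining assertions.
\end{proof}

To pass to smaller cylinders we compare with solutions of the heat equation.

\begin{lemma}\label{lem:caloric}
Let $z=(x,t)$ with $t<T$. Let $f$ be a classical solution of $f_t=\Delta f-\nabla\cdot F+g$ in $\Ob\times[t-r^2,t]$ with $\partial_\nu f=F\cdot\nu=0$ on $\partial\Omega$. Put $R:=r[|F|]_r+r^2[|g|]_r$ and $K:=[|f|]_r+R$. Then there is a continuous function $h$ such that for all $\theta\in(0,\frac14]$,
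\[
[|f-h|]_{r/4}\le CR,\qquad\sup_{Q_{r/4}}|h|\le CK,\qquad\sup_{Q_{\theta r}}|h-h(z)|\le C\theta K .
\]
\end{lemma}
\begin{proof}
With a cutoff $\zeta$ for $Q_r$, let $w(\tau):=\int_{t-r^2}^\tau e^{(\tau-\sigma)\Delta}(\zeta g-\nabla\cdot(\zeta F))\,d\sigma$. By \eqref{heat} with $p=\tilde p=1$ we have $[|w|]_r\le CR$. The function $h:=f-w$ solves the heat equation in $Q_{r/2}$, with the homogeneous Neumann condition on $\partial\Omega$, and $[|h|]_{r/2}\le CK$. The interior and boundary estimates for the heat equation \cite{LSU} give $|h|+r|\nabla h|+r^2|h_t|\le CK$ in $Q_{r/4}$. Their constants are uniform, because the domains $(\Omega-x)/r$ have uniformly smooth boundaries.
\end{proof}

Smallness of $E$ now propagates to all smaller scales and determines the value of $c$ up to a small error.

\begin{lemma}\label{lem:decay}
For each $a\in(0,M]$ there are $\eps_1,\rho_1,C>0$ such that the following holds. If $z=(x,t)$ with $t<T$, $r\le\rho_1$ and $E(z,r,a)\le\eps_1$, then $|c(z)-a|\le CE(z,r,a)^{1/2}$.
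\end{lemma}
\begin{proof}
Let $b\in[\frac a2,M]$ and $E:=E(z,r,b)$, and suppose that $\gamma:=E^{1/2}+\omega(r)\le1$. We apply Lemma \ref{lem:caloric} on $Q_{r/4}$ to
\[
(f,F,g)=(n,\ n\nabla c+nu,\ 0)\qquad\text{and}\qquad(f,F,g)=(c-b,\ (c-b)u,\ -nc),
\]
and call the resulting functions $h_1$ and $h_2$. By Lemma \ref{lem:reverse} with $a_*=\frac a2$ and H\"older's inequality,
\[
r^3[n|\nabla c|+n|u|]_{r/4}\le C\gamma E,\qquad r[|c-b||u|]_{r/4}+r^2[nc]_{r/4}\le C\gamma E^{1/2}.
\]
Let $\theta\le\frac1{16}$. Writing $n=h_1+(n-h_1)$, we obtain
\[
(\theta r)^2[n]_{\theta r}\le C(\theta^2+\theta^{-3}\gamma)E .
\]
Moreover, $[|c-b-h_2|]_{r/16}\le C\gamma E^{1/2}$, while $[|c-b-h_2|^{10/3}]_{r/16}^{3/10}\le CE^{1/2}$ by \eqref{rh1}. Interpolation gives $[(c-b-h_2)^2]_{r/16}\le C\gamma^{4/7}E$. Put $b':=\min\{M,b+h_2(z)\}$. Since $c\le M$, we have $|c-b'|\le|c-b-h_2(z)|$. Consequently
\[
E(z,\theta r,b')\le C_1\big(\theta^2+\theta^{-5}\gamma^{4/7}\big)E,\qquad|b'-b|\le C_1E^{1/2},
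\]
with $C_1$ independent of $b$ and $\theta$.

We choose first $\theta$, and then $\eps_1$ and $\rho_1$, so that $E\le\eps_1$ and $r\le\rho_1$ imply $\gamma\le1$ and $C_1(\theta^2+\theta^{-5}\gamma^{4/7})\le\frac14$. We also require $2C_1\eps_1^{1/2}\le\frac a2$. Starting from $b_0=a$, induction then produces $b_j\in[\frac a2,M]$ with
\[
E(z,\theta^jr,b_j)\le4^{-j}E(z,r,a),\qquad|b_{j+1}-b_j|\le2^{-j}C_1E(z,r,a)^{1/2}.
\]
As $c$ is continuous at $z$, the first inequality forces $b_j\to c(z)$. Summing the second one gives the claim.
\end{proof}

\section{Continuity of the oxygen concentration up to the maximal existence time}\label{sec:cont}
We still assume \eqref{hyp}. The smallness required in Lemma \ref{lem:decay} holds automatically at every point where the oxygen is not exhausted.

\begin{lemma}\label{lem:terminal}
Let $x_0\in\Ob$, $z_0:=(x_0,T)$, $k(r):=\sup_{Q_r(z_0)}c$ and $a:=\lim_{r\searrow0}k(r)$. If $a>0$, then $E(z_0,r,a)\to0$ as $r\to0$.
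\end{lemma}
\begin{proof}
All cylinders are centered at $z_0$, and $o(1)$ denotes numbers tending to zero with $r$. Let $t_r:=T-2r^2$. For $t\in(t_r,T)$ we have $c(t)+\Phi(t)=e^{(t-t_r)\Delta}c(t_r)+w(t)$, where
\[
\Phi(t):=\int_{t_r}^te^{(t-\sigma)\Delta}(nc)\,d\sigma\ge0,\qquad w(t):=-\int_{t_r}^te^{(t-\sigma)\Delta}\nabla\cdot(cu)\,d\sigma .
\]
By \eqref{heat} and Young's convolution inequality, $\|w\|_{L^s((t_r,T);L^q)}\le Cr\omega(2r)$. Since $\frac2s+\frac3q=1$, H\"older's inequality gives $[w^2]_r\le C\omega(2r)^2=o(1)$.

Fix $L\ge1$ and put
\[
d_L(r):=r^{-3}\int_{B_{Lr}(x_0)\cap\Omega}(a-c(t_r))_+ .
\]
We split $c(t_r)=a+(c(t_r)-a)_+-(a-c(t_r))_+$. The second summand is bounded by $M$, and on $B_{\sqrt r}(x_0)$ it is at most $k(\sqrt r)-a=o(1)$. We apply the upper bound in \eqref{gauss} to it, and the lower bound to the third summand. With some $\gamma_L>0$ this gives
\begin{equation}\label{upper}
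c+\Phi\le a-\gamma_Ld_L(r)+o(1)+w\qquad\text{in }Q_r .
\end{equation}
Lemma \ref{lem:moser} with $l=a-\gamma_Ld_L(r)+o(1)$ now shows
\[
a\le k(r/2)\le a-\gamma_Ld_L(r)+o(1).
\]
Hence $d_L(r)\to0$ for every $L$. Equivalently, $r^{-3}\int_{B_r(x_0)\cap\Omega}(a-c(T-\tau r^2))_+\to0$ for every $\tau\in(0,1)$. By dominated convergence in $\tau$, and since $c\le a+o(1)$ in $Q_r$,
\begin{equation}\label{mean}
[|c-a|]_r+[(c-a)^2]_r\to0 .
\end{equation}

Returning to \eqref{upper}, we find $[\Phi]_r\to0$. Fix $\tau\in(0,1)$ and let $Q_r':=Q_r\cap\{t<T-\tau r^2\}$. By \eqref{gauss},
\[
\Phi\ge \frac{1}{C(\tau)r^3}\iint_{Q_r'}nc\qquad\text{on }Q_r\cap\{t>T-\tfrac\tau2r^2\}.
\]
Thus $r^{-3}\iint_{Q_r'}nc\to0$, and the set $Q_r'\cap\{c\ge\frac a2\}$ contributes only $o(1)$ to $r^2[n]_r$. By \eqref{mean}, its complement in $Q_r$ has measure at most $(C\tau+o(1))r^5$. On this complement we use H\"older's inequality and \eqref{rh1}, and obtain
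\[
E(z_0,r,a)\le C(\tau+o(1))^{2/5}E(z_0,4r,a)+o(1)
\]
with $C$ independent of $\tau$. For a suitably small $\tau$ it follows that $E(z_0,r,a)\le\frac12E(z_0,4r,a)+o(1)$ for all small $r$. Since $E(z_0,\cdot,a)$ is bounded on compact subsets of $(0,r_0]$, iteration shows that it is bounded near $0$. Its upper limit at $0$ is then at most half of itself, and so is zero.
\end{proof}

A covering argument makes this information uniform in space.

\begin{lemma}\label{lem:cont}
For each $\eta>0$ there is $t_1\in(0,T)$ such that $\|c(t)-c(t_1)\|_\infty\le\eta$ for all $t\in(t_1,T)$.
\end{lemma}
\begin{proof}
By compactness of $\Ob$ it suffices to find, for each $z_0=(x_0,T)$, a cylinder $Q_r(z_0)$ on which the oscillation of $c$ is at most $\eta$. Let $a$ be as in Lemma \ref{lem:terminal}. If $a=0$, this follows from $0<c\le k(r)\to0$. If $a>0$, note that $E(z,r,a)\le32E(z_0,2r,a)$ for all $z\in Q_r(z_0)$. Lemmas \ref{lem:terminal} and \ref{lem:decay} then show that $\sup_{Q_r(z_0)}|c-a|\to0$ as $r\to0$.
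\end{proof}

\section{An extensibility criterion. Global solvability of the Stokes variant}\label{sec:ext}
We no longer assume \eqref{hyp}. Weighted functionals of the form $\io n^pg(c)$ are known to control $n$ when $c$ is small \cite{Tao}. They also do so when $c$ is close to a fixed smooth function.

\begin{lemma}\label{lem:weight}
There are $\eta,C>0$ and a smooth function $g:[-\eta,\eta]\to[1,2]$ with the following property. Let $b\in C^2(\Ob)$ with $\partial_\nu b=0$, and suppose $|c-b|\le\eta$ in $\Omega\times(t_1,T_\kappa)$. Then for $p\in\{2,4\}$ and $t\in(t_1,T_\kappa)$,
\[
\ddt\io n^pg(c-b)+\io|\nabla n^{p/2}|^2\le C\io n^p\big(|\nabla b|^2+|\Delta b|+|u||\nabla b|\big).
\]
\end{lemma}
\begin{proof}
For $K\ge1$ let $\eta:=\frac1{4K}$ and $g(v):=1+K(v+\eta)^2$. On $[-\eta,\eta]$ we have $1\le g\le2$, $0\le g'\le1$ and $g''=2K$. With $v:=c-b$, integration by parts gives
\begin{align*}
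\ddt\io n^pg(v)={}&-p(p-1)\io n^{p-2}g|\nabla n|^2-2K\io n^p|\nabla v|^2-2p\io n^{p-1}g'\nabla n\cdot\nabla v\\
&+\io\big(p(p-1)n^{p-1}g\nabla n+pn^pg'\nabla v\big)\cdot(\nabla v+\nabla b)\\
&+\io n^pg'\,(\Delta b-u\cdot\nabla b-nc).
\end{align*}
By Young's inequality, the sum of the third and fourth terms is at most
\[
\frac{p(p-1)}2\io n^{p-2}|\nabla n|^2+C_1\io n^p\big(|\nabla v|^2+|\nabla b|^2\big),
\]
where $C_1$ is an absolute constant. We take $K\ge C_1$ and discard the nonpositive term containing $nc$.
\end{proof}

An $L^4$ bound for $n$ and a $W^{1,2}$ bound for $u$ control the whole solution.

\begin{lemma}\label{lem:boot}
If $\|n\|_4+\|\nabla u\|_2$ is bounded on $(0,T_\kappa)$, then $(n,c,u)$ is bounded in $X$ and $T_\kappa=\infty$.
\end{lemma}
\begin{proof}
We use \eqref{mild} with initial time $(t-1)_+$, together with \eqref{heat}, \eqref{stokes} and Lemma \ref{lem:global}. Suprema are taken over $(0,T')$ with $T'<T_\kappa$, and the constants do not depend on $T'$. First,
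\[
\sup\|A^\alpha u\|_2\le C+C\sup\|u\|_\infty .
\]
Since $\|u\|_\infty\le\eps\|A^\alpha u\|_2+C_\eps\|u\|_2$, this bounds $\|A^\alpha u\|_2$. Next, by \eqref{heat} with $p=4$ and $\tilde p=\infty$, and by the $L^2$ bound for $\nabla c$,
\[
\sup\|\nabla c\|_\infty\le C+C\sup\|\nabla c\|_4\le C+C\sup\|\nabla c\|_\infty^{1/2}.
\]
Finally, $\sup\|n\|_\infty\le C+C\sup\|n(\nabla c+u)\|_4\le C$. Lemma \ref{lem:local} gives $T_\kappa=\infty$.
\end{proof}

For the velocity we recall the classical estimate behind Serrin's criterion (see \cite{Sohr}). We test the fluid equation by $Au$ and use $\PP\nabla\phi=0$ and $\|(u\cdot\nabla)u\|_2\le C\|u\|_q\|\nabla u\|_2^{1-3/q}\|Au\|_2^{3/q}$. For $s,q$ as in Theorem \ref{thm:range} this gives
\begin{equation}\label{h1}
\ddt\|\nabla u\|_2^2\le C\|u\|_q^s\|\nabla u\|_2^2+C\|n-\nb\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:serrin}
The implication \eqref{serrin} holds for every $\kappa\in\R$.
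\end{lemma}
\begin{proof}
Suppose \eqref{hyp}. By Lemma \ref{lem:cont} we can apply Lemma \ref{lem:weight} with $b=c(t_1)$ and $p=4$. Since $\|u\|_2$ is bounded,
\[
\io n^4|u|\le C\|n^2\|_4^2\le\eps\|\nabla n^2\|_2^2+C_\eps\io n^4 .
\]
So Gronwall's lemma bounds $\|n\|_4$ on $(0,T)$. By \eqref{h1} and \eqref{hyp}, $\|\nabla u\|_2$ is bounded as well. Lemma \ref{lem:boot} then contradicts $T<\infty$.
\end{proof}

For $\kappa=0$ the quasi-energy places $u$ exactly in a Serrin class.

\begin{lemma}\label{lem:T0}
We have $T_0=\infty$.
\end{lemma}
\begin{proof}
Let $\kappa=0$ and suppose $T_0<\infty$. By \eqref{mild},
\[
\|\nabla u(t)\|_2\le C+C\int_0^t(t-\sigma)^{-1/2}\|n(\sigma)\|_2\,d\sigma .
\]
By Lemma \ref{lem:global}, $\|n\|_2\in L^{4/3}((0,T_0))$. The Hardy--Littlewood--Sobolev inequality therefore gives $\|\nabla u\|_2\in L^4((0,T_0))$. Thus $u\in L^4((0,T_0);L^6(\Omega))$, which contradicts Lemma \ref{lem:serrin}.
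\end{proof}

\section{Stabilization and analytic dependence on the parameters}\label{sec:analytic}
We first show that every global solution comes arbitrarily close to $(\nb,0,0)$ in $X$. The argument is a short form of those used for weak solutions in \cite{W17,Black}.

\begin{lemma}\label{lem:stab}
Assume \eqref{data} and $T_\kappa=\infty$. Then $(n-\nb,c,u)(t_j)\to0$ in $X$ for some sequence $t_j\to\infty$.
\end{lemma}
\begin{proof}
Testing the second equation by $1$ and by $c$ shows $\int_0^\infty\io(nc+|\nabla c|^2)<\infty$. By the Sobolev--Poincar\'e inequality,
\[
\nb\io c=\io nc-\io n(c-\bar c)\le\io nc+C\|n\|_{6/5}\|\nabla c\|_2 .
\]
Hence $\int_t^{t+1}\|c\|_1\to0$ by Lemma \ref{lem:global}. The same lemma, the inequality $\|c\|_\infty\le\eps\|\nabla c\|_4+C_\eps\|c\|_1$ and the monotonicity of $\|c\|_\infty$ now give $\|c(t)\|_\infty\to0$.

We may thus apply Lemma \ref{lem:weight} with $b=0$ for large times. It shows that $\|n\|_4$ is bounded and, by Poincar\'e's inequality, that $f:=\|n-\nb\|_2^2$ is integrable on $(0,\infty)$. Let $y:=\|\nabla u\|_2^2$. From $\ddt\|u\|_2^2+y\le Cf$ we see that $y$ is integrable too. By \eqref{h1} with $(s,q)=(4,6)$ we have $y'\le C(y^3+f)$, so that $(\arctan y)'\le C(y+f)$. Since $\liminf_{t\to\infty}y=0$, it follows that $y(t)\to0$.

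By Lemma \ref{lem:boot}, $U=(n,c,u)$ is bounded in $X$. For $t\ge1$ and $\tau\in(0,1)$, \eqref{mild} then shows that $U(t)$ differs by $O(\tau^{1-\alpha})$ in $X$ from the image of $U(t-\tau)$ under the compact operator $(e^{\tau\Delta},e^{\tau\Delta},e^{-\tau A})$. Hence $\{U(t)\mid t\ge1\}$ is relatively compact in $X$. Any sequence $t_j\to\infty$ with $f(t_j)\to0$ has the desired property.
\end{proof}

Now fix $\nb>0$ and substitute $n=\nb+m$, $c=e^{-\nb t}v$. The system becomes
\begin{equation}\label{shifted}
\left\{\begin{aligned}
m_t&=\Delta m-\nabla\cdot F,\qquad F:=e^{-\nb t}(\nb+m)\nabla v+mu,\\
v_t&=\Delta v-mv-u\cdot\nabla v,\\
u_t&=-Au+\PP\big(m\nabla\phi-\kappa(u\cdot\nabla)u\big).
\end{aligned}\right.
\end{equation}
Let $X_0:=\{(m,v,u)\in X\mid\io m=0\}$ and $\delta:=\frac12\min\{\lambda,\nb\}$. For $V=(m,v,u)\in C^0((0,\infty);X_0)$ put
\[
|V|_t:=e^{\lambda t}\|m(t)\|_\infty+\|v(t)\|_\infty+e^{(\lambda-\delta)t}\|\nabla v(t)\|_\infty+e^{\lambda t}\|A^\alpha u(t)\|_2 .
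\]
Let $Z$ be the Banach space of those $V$ for which $\|V\|_Z:=\sup_{t>0}|V|_t$ is finite. Denote by $\mathcal G$ the set of all $\pi=(\kappa,\phi,V_0)\in\R\times C^{1+\beta}(\Ob)\times X_0$ for which the mild solution $V[\pi]$ of \eqref{shifted} with initial value $V_0$ is global and belongs to $Z$. No sign conditions are imposed on $V_0$.

\begin{lemma}\label{lem:ift}
The set $\mathcal G$ is open, and $\pi\mapsto V[\pi]$ is real analytic from $\mathcal G$ to $Z$.
\end{lemma}
\begin{proof}
We write the mild form of \eqref{shifted} as
\begin{equation}\label{fix}
V=\mathcal SV_0+\mathcal BV+\mathcal N(\kappa,V).
\end{equation}
Here $\mathcal SV_0$ is the evolution of $V_0$ under the three semigroups,
\[
(\mathcal BV)(t):=\Big(0,\ 0,\ \int_0^te^{-(t-\sigma)A}\PP(m\nabla\phi)\,d\sigma\Big),
\]
and $\mathcal N$ collects the other Duhamel integrals. By \eqref{heat} and \eqref{stokes}, $\mathcal S$ is bounded from $X_0$ to $Z$. Since $\lambda'>\lambda$, we have $|\mathcal BV|_t\le C\|\nabla\phi\|_\infty\sup_{\sigma\le t}|V|_\sigma$. Clearly $\mathcal B^2=0$.

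Each term of $\mathcal N$ is linear or bilinear in $V$. Suppose its arguments have $|\cdot|_\sigma\le1$. Then at time $\sigma$ the summands of $F$ are $O(e^{-(\lambda+\delta)\sigma})$ in $L^\infty$, the terms $mv$ and $u\cdot\nabla v$ are $O(e^{-\lambda\sigma})$ in $L^\infty$, and $(u\cdot\nabla)u$ is $O(e^{-2\lambda\sigma})$ in $L^2$. By \eqref{heat} and \eqref{stokes}, each bilinear term $\mathcal N_i$, with the factor $\kappa$ omitted, therefore satisfies
\[
|\mathcal N_i(V,\tilde V)|_t\le C\int_0^t\big(1+(t-\sigma)^{-\alpha}\big)e^{-\delta\sigma}|V|_\sigma|\tilde V|_\sigma\,d\sigma .
\]
The linear term obeys the same bound without the factor $|\tilde V|_\sigma$. So the right-hand side of \eqref{fix} is a continuous polynomial in $(\pi,V)$ with values in $Z$.

Fix $\pi\in\mathcal G$ and let $\mathcal T:=D_V\mathcal N(\kappa,V[\pi])$. By the analytic implicit function theorem \cite[\S15]{Deim} and the uniqueness of mild solutions, it suffices to show that
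\[
I-\mathcal B-\mathcal T=(I-\mathcal B)(I-\mathcal K),\qquad\mathcal K:=(I+\mathcal B)\mathcal T,
\]
is invertible on $Z$. The first factor has the inverse $I+\mathcal B$. For the second, choose $p>\frac1{1-\alpha}$. The above bounds and H\"older's inequality for the measure $e^{-\delta\sigma}d\sigma$ give
\[
|\mathcal KV|_t^p\le C\int_0^te^{-\delta\sigma}|V|_\sigma^p\,d\sigma\qquad\text{for all }V\in Z,\ t>0 .
\]
By iteration, $\|\mathcal K^j\|^p\le(C/\delta)^j/j!$. Hence $\sum_j\mathcal K^j$ converges and inverts $I-\mathcal K$.
\end{proof}

Combining the two lemmas, we see that every global solution decays at the rates built into $Z$.

\begin{lemma}\label{lem:G}
Assume \eqref{data}, with mean density $\nb$. Then $(\kappa,\phi,(n_0-\nb,c_0,u_0))\in\mathcal G$ if and only if $T_\kappa=\infty$.
\end{lemma}
\begin{proof}
Membership in $\mathcal G$ implies $T_\kappa=\infty$ by definition. Conversely, let $T_\kappa=\infty$. The open set $\mathcal G$ contains $(\kappa,\phi,0)$. By Lemma \ref{lem:stab} it thus contains $(\kappa,\phi,(n-\nb,c,u)(t_j))$ for some $j$. A time shift by $t_j$ changes $v$ and the weights only by constant factors, and on $(0,t_j]$ the solution is bounded in $X$. Hence it belongs to $Z$.
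\end{proof}

\section{First-order influence of convection on the large-time amplitudes}\label{sec:ampl}
Let $Z_0$ be the closed subspace of all $V\in Z$ for which
\[
m_\infty:=\lim_{t\to\infty}e^{\lambda t}m(t),\qquad v_\infty:=\lim_{t\to\infty}\io v(t),\qquad u_\infty:=\lim_{t\to\infty}e^{\lambda t}u(t)
\]
exist, the first and last in $L^2$. These limits are bounded linear maps on $Z_0$. Let $\mathcal E$ be the Neumann eigenspace belonging to $\lambda$.

Every solution $V[\pi]$ with $\pi\in\mathcal G$ lies in $Z_0$. Indeed, $\|F(t)\|_\infty=O(e^{-(\lambda+\delta)t})$, so the part of $e^{\lambda t}m$ orthogonal to $\mathcal E$ tends to zero. From \eqref{shifted} and \eqref{stokes} we then obtain $m_\infty\in\mathcal E$ and, for $\psi\in\mathcal E$,
\begin{equation}\label{ampl}
\begin{gathered}
\io m_\infty\psi=\io m(0)\psi+\int_0^\infty e^{\lambda t}\io F\cdot\nabla\psi,\\
v_\infty=\io v(0)-\int_0^\infty\!\!\io mv,\qquad u_\infty=(A-\lambda)^{-1}\PP(m_\infty\nabla\phi).
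\end{gathered}
\end{equation}
Let $D_1,D_2,D_3$ be the derivatives of $m_\infty,v_\infty,u_\infty$ with respect to $\kappa$ at $\kappa=0$. They are analytic functions on the open set $\mathcal G_0:=\{(\phi,V_0)\mid(0,\phi,V_0)\in\mathcal G\}$, which contains the origin.

\begin{lemma}\label{lem:nonzero}
None of $D_1,D_2,D_3$ vanishes identically near the origin.
\end{lemma}
\begin{proof}
\emph{Step 1.} Fix $0\ne\psi\in\mathcal E$. We claim that there is a Neumann eigenfunction $\psi_*$ with eigenvalue $\lambda_*>\lambda$ such that $\PP(\psi_*\nabla\psi)\ne0$. Otherwise, for every $w\in C^\infty_{0,\sigma}(\Omega)$, the function $w\cdot\nabla\psi$ is orthogonal to all such eigenfunctions and to the constants, so it lies in $\mathcal E$. Being real analytic and compactly supported, it vanishes. As $w$ is arbitrary, $\nabla\psi\equiv0$, which is false.

\emph{Step 2.} For $w_0\in D(A^\alpha)$ set $w(t):=e^{-tA}w_0$ and
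\[
b(t):=-\int_0^te^{-(t-\sigma)A}\PP(w\cdot\nabla)w\,d\sigma,\qquad j(t):=\io\psi_*\,b(t)\cdot\nabla\psi,\qquad\hat\jmath(\gamma):=\int_0^\infty e^{-\gamma t}j(t)\,dt .
\]
We show that for each $\gamma>0$ there is $w_0$ with $\hat\jmath(\gamma)\neq0$. Let $\Sigma$ be the symmetric gradient of the smooth field $\Psi:=(A+\gamma)^{-1}\PP(\psi_*\nabla\psi)\ne0$. Fubini's theorem and an integration by parts give
\[
\hat\jmath(\gamma)=\int_0^\infty e^{-\gamma t}\io w\cdot\Sigma w .
\]
Suppose that this quadratic form in $w_0$ vanishes. Polarizing and inserting eigenfunctions of $A$, we find $\io f\cdot\Sigma\tilde f=0$ for all such eigenfunctions $f,\tilde f$. Hence $\io f\cdot\Sigma f=0$ for all $f\in L^2_\sigma(\Omega)$. Take
\[
f=k^{-1}\nabla\times\big(\chi(x)\sin(k\,a_1\cdot x)\,a_2\big)
\]
with $\chi\in C_0^\infty(\Omega)$ and orthonormal $a_1,a_2\in\R^3$, and let $k\to\infty$. This gives $\io\chi^2\,a_3\cdot\Sigma a_3=0$ for the arbitrary unit vector $a_3=a_1\times a_2$. So $\Sigma\equiv0$. Since $\Psi=0$ on $\partial\Omega$, Korn's inequality yields the contradiction $\Psi\equiv0$.

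\emph{Step 3.} Take $\phi=0$ and $V_0=(\xi_1\psi_*,\xi_2\psi,\xi_3w_0)$ with small $\xi\in\R^3$. Then $u$ does not depend on $\xi_1,\xi_2$, and
\[
u=\xi_3w+\kappa\xi_3^2b+O(\kappa^2|\xi_3|^3)
\]
in the norm of the third component of $Z$. Let $f_1$ and $f_2$ solve the Neumann problem for $f_t=\Delta f-u\cdot\nabla f$ with initial values $\psi_*$ and $\psi$. At $\xi_1=\xi_2=0$ we have $m=v=\partial_{\xi_1}v=0$, $\partial_{\xi_1}m=f_1$ and $\partial_{\xi_2}v=f_2$. So there, by \eqref{ampl},
\begin{equation}\label{two}
\partial_{\xi_1}\io m_\infty\psi=\int_0^\infty e^{\lambda t}\io f_1u\cdot\nabla\psi,\qquad\partial_{\xi_1}\partial_{\xi_2}v_\infty=-\int_0^\infty\!\!\io f_1f_2 .
\end{equation}
We expand in $(\kappa,\xi_3)$. The constant terms of $f_1$ and $f_2$ are $e^{-\lambda_*t}\psi_*$ and $e^{-\lambda t}\psi$, and every monomial containing $\kappa$ is divisible by $\kappa\xi_3^2$. The coefficients $g_1,g_2$ of $\kappa\xi_3^2$ in $f_1,f_2$ vanish at $t=0$ and satisfy
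\[
\Big(\ddt+\lambda\Big)\io g_1\psi=e^{-\lambda_*t}j(t),\qquad\Big(\ddt+\lambda_*\Big)\io g_2\psi_*=-e^{-\lambda t}j(t).
\]
Thus the coefficients of $\kappa\xi_3^2$ in the two expressions \eqref{two} are
\[
\hat\jmath(\lambda_*-\lambda)\qquad\text{and}\qquad\Big(\frac1{2\lambda_*}-\frac1{2\lambda}\Big)\hat\jmath(\lambda_*+\lambda).
\]
By Step 2, each is nonzero for a suitable $w_0$. This proves the claim for $D_1$ and $D_2$, even with $\phi=0$.

\emph{Step 4.} Choose an arbitrarily small $V_0$ with $f:=D_1(0,V_0)\ne0$. As $f\in\mathcal E$ is not constant, there is a linear function $\phi_1$ with $\nabla f\times\nabla\phi_1\not\equiv0$. Then $f\nabla\phi_1$ is not a gradient. By \eqref{ampl},
\[
D_3(\eps\phi_1,V_0)=\eps(A-\lambda)^{-1}\PP(f\nabla\phi_1)+O(\eps^2),
\]
which is nonzero for small $\eps\ne0$.
\end{proof}

\section{The limit \texorpdfstring{$\kappa\to0$}{kappa to 0}. Proofs of the main results}\label{sec:proofs}
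Given data as in \eqref{data}, we write $V\ka:=V[\kappa,\phi,(n_0-\nb,c_0,u_0)]$ for $\kappa\in\mathcal R$. The definitions of the norms give $\|U\ka-U\ze\|_*\le\|V\ka-V\ze\|_Z$.

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:range}}]
The criterion \eqref{serrin} is Lemma \ref{lem:serrin}, and $0\in\mathcal R$ by Lemma \ref{lem:T0}. By Lemmas \ref{lem:ift} and \ref{lem:G}, the set $\mathcal R$ is open and $\kappa\mapsto V\ka\in Z$ is analytic on it. This gives the power series on some interval $[-\kappa_0,\kappa_0]\subset\mathcal R$. It also shows that $(V\ka-V\ze)/\kappa$ extends continuously to all of $\mathcal R$. This quotient is therefore bounded in $Z$ on compact subsets of $\mathcal R$, which is \eqref{rate}. If $\kappa\notin\mathcal R$, then $u\ka$ is unbounded by \eqref{serrin}, whereas $u\ze$ is bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
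Let $V_1:=\partial_\kappa V\ka|_{\kappa=0}\in Z_0$, so that
\begin{equation}\label{taylor}
\|V\ka-V\ze-\kappa V_1\|_Z\le C\kappa^2\qquad\text{for }|\kappa|\le\kappa_0 .
\end{equation}

(i) If $V_1\ne0$, the quotient in question tends to $\|U_1\|_*>0$. If $V_1=0$, differentiating \eqref{fix} with respect to $\kappa$ shows that $\PP(u\ze\cdot\nabla)u\ze\equiv0$. Then $U\ze$ solves \eqref{mild} for every $\kappa$.

(ii) Let $\mathcal D$ be the set of all $(\phi,(n_0-\nb,c_0,u_0))$ arising from data with \eqref{data} and mean density $\nb$. It is convex, has nonempty interior in $C^{1+\beta}(\Ob)\times X_0$, and has the origin in its closure. By Lemmas \ref{lem:T0} and \ref{lem:G} it is contained in $\mathcal G_0$, and hence in the component of $\mathcal G_0$ containing the origin. By Lemma \ref{lem:nonzero} and the identity theorem, the zero sets of $D_1,D_2,D_3$ are closed and nowhere dense in this component. So all three functions are nonzero on a relatively open and dense subset of $\mathcal D$. For such data the three limits $m_\infty,v_\infty,u_\infty$ associated with $V_1$ are nonzero. The lower bounds for large $t$ and small $|\kappa|$ now follow from \eqref{taylor}.
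\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:weak}}]
The weak solutions in \cite[Lemma 3.2]{Black} are a.e.\ limits, along a sequence $\eps\searrow0$, of global solutions $U_\eps$ with $n_\eps\ge0$ of regularized problems. These problems have the same initial data, but $n\nabla c$, $nc$ and $(u\cdot\nabla)u$ are replaced by
\[
\frac n{1+\eps n}\nabla c,\qquad\frac1\eps\ln(1+\eps n)\,c,\qquad\big((1+\eps A)^{-1}u\cdot\nabla\big)u .
\]
Regard these as maps from $X\cap\{n\ge0\}$ to $L^\infty$, $L^\infty$ and $L^2$. On bounded sets they are Lipschitz uniformly in $\eps$, and they converge uniformly to the original terms. For the third map this holds because $(1+\eps A)^{-1}$ is a contraction on $D(A^\alpha)$ and $\|(1+\eps A)^{-1}u-u\|_\infty\le C\eps^\gamma\|A^\alpha u\|_2$ for $0<\gamma<\alpha-\frac34$.

Let $T'<T_\kappa$ and $y(t):=\|U_\eps(t)-U\ka(t)\|_X$. As long as $y\le1$ and $t\le T'$, the mild formulations give
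\[
y(t)\le o(1)+C\int_0^t(t-\sigma)^{-\alpha}y(\sigma)\,d\sigma\qquad\text{as }\eps\to0.
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} and a continuity argument show that $y\to0$ uniformly on $(0,T')$. This identifies the weak solution with $U\ka$ on $(0,T_\kappa)$.

Let $|\kappa|\le\kappa_0$. Then all the asserted bounds except the one for $\nabla n$ follow directly from \eqref{rate}. The difference $d:=n\ka-n\ze$ solves $d_t=\Delta d-\nabla\cdot(F\ka-F\ze)$, with $F$ as in \eqref{shifted}. Testing by $d$ and using $\|V\ka-V\ze\|_Z\le C|\kappa|$, we get
\[
\int_t^{t+1}\|\nabla d\|_2^2\le\|d(t)\|_2^2+\int_t^{t+1}\|F\ka-F\ze\|_2^2\le C\kappa^2e^{-2\lambda t}.
\]
H\"older's inequality and summation over $t=0,1,2,\dots$ give the bound for $\nabla d$.

For $\kappa_0<|\kappa|\le1$ it suffices to find bounds independent of $\kappa$, because $1\le|\kappa|/\kappa_0$. We use the following results of \cite{Black}, all of which are uniform in $\kappa\in[-1,1]$. On $\Omega\times(0,T_\diamond)$, the functions $n,\nabla n,c,\nabla c,u,\nabla u$ are bounded in $L^{5/3},L^{5/4},L^\infty,L^4,L^{10/3},L^2$, respectively (Lemmas 2.2, 2.5 and 2.7 there). For $t>T_\diamond$ the solutions are classical and bounded in $C^2(\Ob)$ (Lemma 7.5), and $(n-\nb,c,u)$ decays exponentially in $W^{1,p}(\Omega)$ for every finite $p$ (Lemmas 8.2--8.4). These facts bound the six norms in the corollary.

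By interpolation they also show that $(n\ka-\nb,c\ka,u\ka)(t)\to0$ in $X$ as $t\to\infty$, uniformly in $\kappa$. By Lemma \ref{lem:ift}, $V[\cdot]$ is defined and bounded in $Z$ on a neighborhood of the compact set $[-1,1]\times\{\phi\}\times\{0\}$. Restarting the solutions at a large time independent of $\kappa$, we obtain \eqref{rate} for all $t>T_\diamond$.
\end{proof}

\end{document}
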